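\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{bm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Disc}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\ee}{\bm{e}}
\newcommand{\xx}{\bm{x}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator*{\Ave}{Ave}

\begin{document}

\title[Complemented subspaces of $H_p$ for $0<p<1$]{The Hardy spaces $\bm{H_p}$ ($\bm{0<p<1}$) have complemented subspaces without an unconditional basis}
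\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three infinite-dimensional spaces are known to be complemented in the Hardy space $H_p$ for $0<p<1$, namely $\ell_p$, $(\bigoplus_n H_p^n)_{\ell_p}$ and $H_p$ itself, and each of them has an unconditional basis. We prove that $H_p$ has a continuum of mutually nonisomorphic complemented subspaces, none of which has an unconditional basis. More generally, the same is true of every $p$-Banach space other than $\ell_p$ that has an unconditional basis and is isomorphic to its own $\ell_p$-sum. This dichotomy fails for $p=1$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent The isomorphic classification of complemented subspaces goes back to Pe{\l}czy\'nski's theorem \cite{Pel1960} that every infinite-dimensional complemented subspace of $\ell_p$, $1\le p<\infty$, is isomorphic to $\ell_p$. Stiles \cite{Stiles1972} extended this theorem to $0<p<1$. For most other spaces no such list is available, and a classical substitute is to ask whether complemented subspaces at least inherit an unconditional basis from the ambient space (cf.\ \cite[Section 1.d]{LT1977}). In this paper we answer that question for the nonlocally convex Hardy spaces.

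Let us fix some terminology. Unless otherwise stated, $0<p<1$, and the scalar field $\FF$ may be real or complex. A \emph{$p$-Banach space} is a quasi-Banach space whose quasi-norm satisfies $\norm{f+g}^p\le\norm{f}^p+\norm{g}^p$. A basis $(\xx_i)$, with coordinate functionals $(\xx_i^*)$, is \emph{unconditional} if the multipliers $\xx_i\mapsto t_i\,\xx_i$, $\sup_i|t_i|\le 1$, are uniformly bounded. It is \emph{$1$-unconditional} if they are contractions. Taking the supremum over these multipliers gives an equivalent $p$-norm for which a normalized unconditional basis becomes normalized and $1$-unconditional. We write $\XX\simeq\YY$ if $\XX$ and $\YY$ are isomorphic, and $\XX\trianglelefteq\YY$ if $\XX$ is isomorphic to a complemented subspace of $\YY$. The $\ell_p$-sum of countably many copies of $\XX$ is denoted by $\ell_p(\XX)$.

\subsection*{Complemented subspaces vs.\@ unconditional bases}
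Wojtaszczyk \cite{Woj1984} proved that $H_p=H_p(\Disc)$ is isomorphic to the dyadic Hardy space, so it has an unconditional basis. If $H_p^n$ stands for the span of the first $n$ generations of Haar functions, suitable subsets of the Haar system show that
\begin{equation}\label{eq:three}
\ell_p,\qquad \Big(\bigoplus_{n=1}^\infty H_p^n\Big)_{\ell_p},\qquad H_p
\end{equation}
are complemented in $H_p$.

The work closest to ours is that of Kalton, Ler\'anoz and Wojtaszczyk \cite{KLW1990}, who introduced strongly absolute bases, and of Wojtaszczyk \cite{Woj1997}, who proved that $H_p$ has a unique unconditional basis up to a permutation and studied its complemented subspaces. Their method, which originates in \cite{Kalton1977}, compares a complemented unconditional basic sequence with the given basis by locating its large coefficients. It has since been extended to many other spaces (see \cite{AA2022,AA2024,AAW2022}) and to quasi-greedy bases (see \cite{AAB2022,AAW2021}). In all of these results the existence of a basis of the complemented subspace is a hypothesis. To our knowledge it has remained open whether every complemented subspace of $H_p$ has an unconditional basis, and even whether the list \eqref{eq:three} is complete.

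There are results in both directions for Banach spaces. Bourgain, Rosenthal and Schechtman \cite{BRS1981} found uncountably many complemented subspaces of $L_q$ for $1<q<\infty$, $q\ne2$, and their construction was recently extended to rearrangement-invariant and Hardy-type Banach spaces in \cite{KMS2026}. On the other hand, Albiac and Ansorena \cite{AA2026} showed that if every operator on a Banach space with an unconditional basis is a strictly singular perturbation of a diagonal one, then all its complemented subspaces have an unconditional basis. The rigidity of $\ell_p$ and $H_p$ found in \cite{Kalton1977,Stiles1972,Woj1997} might suggest a positive answer for $H_p$ as well. Our main result shows that the answer is negative.

\begin{theorem}\label{thm:Hp}
Let $0<p<1$. The Hardy space $H_p$ has a continuum of complemented subspaces such that none of them has an unconditional basis, and none of them is isomorphic to a complemented subspace of another one.
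\end{theorem}

A separable space has at most continuum many closed subspaces, so this determines the number of isomorphism classes of complemented subspaces of $H_p$. The proof uses very little about $H_p$, and it yields the following dichotomy.

\begin{theorem}\label{thm:dichotomy}
Let $0<p<1$ and let $\XX$ be a $p$-Banach space with an unconditional basis such that $\XX\simeq\ell_p(\XX)$. Then either $\XX\simeq\ell_p$, or the conclusion of Theorem~\ref{thm:Hp} holds for $\XX$.
\end{theorem}

The restriction $p<1$ is essential. Up to isomorphism, the space $(\bigoplus_n\ell_2^n)_{\ell_p}$ has one infinite-dimensional complemented subspace if $1<p<\infty$ \cite{Pel1960}, and two if $p=1$ (see \cite{BCLT1985,LSZ2006}). We will see that it has a continuum of them if $0<p<1$.

Our starting point is the proof by Albiac, Ansorena and Wojtaszczyk \cite{AAW2021} that quasi-greedy bases of $\ell_p$ are democratic. They expand the identity $\xx_i^*(\xx_i)=1$ in the coordinates of $\ell_p$, and combine the interpolation inequality that makes the unit vector system strongly absolute with a square function estimate and a bootstrap argument. In Lemma~\ref{lem:bootstrap} we turn these ingredients into a test for factorization through $\ell_p$, which we apply twice. It shows that an unconditional basis of one of our spaces would have to be equivalent to the unit vector system of $\ell_p$, and it also shows that these spaces are not isomorphic to $\ell_p$.

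The main new difficulty is to construct the projections. For this we use the gap between the norms of $\ell_1$ and $\ell_p$ as a source of examples. We build uniformly bounded idempotent matrices on an index set with many levels. In the $\ell_1$-norm they are close to the coordinate projection onto the bottom level, while in the $\ell_p$-norm they act nontrivially on the top level.

Section~\ref{sect:prelim} contains the preliminaries, and the matrices are constructed in Section~\ref{sect:matrices}. In Section~\ref{sect:main} we prove the theorems and give some applications. In the Appendix we show that our spaces do have a Schauder basis and an unconditional finite-dimensional decomposition. General background can be found in \cite{AlbiacKalton2016,KPR1984}.

\section{Preliminaries}\label{sect:prelim}
\noindent We measure an operator $T\colon\XX\to\YY$ between $p$-Banach spaces in two ways besides its norm. The first is its constant of factorization through $\ell_p$,
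\[
\gamma_p(T)=\inf\{\norm{U}\,\norm{V}\colon T=VU,\ U\colon\XX\to\ell_p,\ V\colon\ell_p\to\YY\},
\]
which is finite if $\XX$ is finite-dimensional. The second is its norm as a map into the Banach envelope of $\YY$,
\[
\norm{T}_w=\sup\{|g^*(Tf)|\colon f\in\XX,\ g^*\in\YY^*,\ \norm{f}\le1,\ \norm{g^*}\le 1\}.
\]
Whenever the compositions make sense,
\begin{equation}\label{eq:ideal}
\gamma_p(RTJ)\le\norm{R}\,\gamma_p(T)\,\norm{J},\qquad
\norm{RTJ}_w\le\norm{R}\,\norm{T}_w\,\norm{J}.
\end{equation}
A bounded diagonal operator $\bigoplus_n T_n$ on a countable $\ell_p$-sum satisfies
\begin{equation}\label{eq:sums}
\gamma_p\Big(\bigoplus_n T_n\Big)\le\sup_n\gamma_p(T_n),\qquad
\Big\lVert\bigoplus_n T_n\Big\rVert_w\le\sup_n\norm{T_n}_w .
\end{equation}
The first inequality holds because $\ell_p(\ell_p)$ is isometric to $\ell_p$, and the second because $\sum_n\norm{f_n}\le(\sum_n\norm{f_n}^p)^{1/p}$.

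Let $(\xx_i)$ be a normalized $1$-unconditional basis of a $p$-Banach space $\XX$. Then $\norm{\xx_i^*}=1$ for all $i$. We put $\XX_d=[\xx_1,\dots,\xx_d]$ and denote by $\kappa(\XX_d)$ the smallest constant $\kappa$ such that
\[
\Big(\sum_{i=1}^d|t_i|^p\Big)^{1/p}\le\kappa\,\Big\lVert\sum_{i=1}^d t_i\,\xx_i\Big\rVert,\qquad t_i\in\FF.
\]
The reverse inequality always holds with constant one. Hence $(\xx_i)$ is equivalent to the unit vector system of $\ell_p$ if and only if $\sup_d\kappa(\XX_d)<\infty$.

We will use Khintchine's inequality in the following form: there is $\lambda_p>0$ such that, for every finite family of scalars,
\begin{equation}\label{eq:khintchine}
\lambda_p^p\Big(\sum_i|t_i|^2\Big)^{p/2}\le\Ave_{\varepsilon_i=\pm1}\Big|\sum_i\varepsilon_i t_i\Big|^p .
\end{equation}

All our matrices are real and indexed by finite sets, and $(\ee_m)$ denotes the unit vector system. For $q\in\{p,1\}$, the norm of a matrix $T=(T_{l,m})$ as an operator between $\ell_q$-spaces is
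\[
\norm{T}_q=\max_m\norm{T\ee_m}_q=\max_m\Big(\sum_l|T_{l,m}|^q\Big)^{1/q}.
\]
Thus $\norm{\cdot}_q$ is a submultiplicative $q$-norm, $|T_{l,m}|\le\norm{T}_1\le\norm{T}_p$, and Kronecker products satisfy $\norm{S\otimes T}_q=\norm{S}_q\norm{T}_q$. Vectors are regarded as matrices with one column. In particular, if $g\in\RR^\Delta$, then $I\otimes g\colon\RR^\Gamma\to\RR^{\Gamma\times\Delta}$ is the map $\ee_m\mapsto\ee_m\otimes g$.

The usual way of correcting an almost idempotent element of a Banach algebra also works for $p$-norms.

\begin{lemma}\label{lem:correct}
Let $M$ be a square matrix with $\norm{M^2-M}_p^p\le1/8$. Then there is an idempotent matrix $P$ such that
\[
\norm{P-M}_p^p\le 8\,(1+\norm{M}_p^p)\,\norm{M^2-M}_p^p.
\]
\end{lemma}

\begin{proof}
Put $Z=4(M^2-M)$, so that $(2M-I)^2=I+Z$ and
\[
\norm{Z}_p^p\le4\norm{M^2-M}_p^p\le1/2.
\]
The coefficients of the binomial series of $(1+z)^{-1/2}$ have modulus at most one. Hence the series defines a matrix $G$ which commutes with $M$ and satisfies $G^2(I+Z)=I$ and $\norm{G-I}_p^p\le2\norm{Z}_p^p$. Define $P$ by $2P-I=(2M-I)G$. Then $(2P-I)^2=I$, so $P^2=P$. The estimate follows from $P-M=(M-I/2)(G-I)$.
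\end{proof}

\section{Idempotent matrices on $\ell_p$, $0<p<1$}\label{sect:matrices}
\noindent Our building block is a matrix $U$ that is small on $\ell_1$ but almost fixes a vector $y$ on the right and a matrix $\alpha$ on the left, in the norm of $\ell_p$. It is crucial that $\alpha y$ is not small. The construction uses the weighted shift on a tree that underlies the Lindenstrauss-type subspaces of $\ell_p$ (cf.\ \cite{AAW2021b,Kalton1984}).

\begin{lemma}\label{lem:block}
Given $\varepsilon,\delta>0$, there are a finite set $\Delta$, square matrices $U$ and $\alpha$ indexed by $\Delta$, and a vector $y\in\RR^\Delta$ such that
\begin{enumerate}[(i)]
\item $\norm{U}_p^p\le3$ and $\norm{\alpha}_p=\norm{y}_p=\norm{\alpha y}_p=1$;
\item $\norm{U}_1\le\delta$ and $\norm{y}_1\le\delta$;
\item $\norm{(I-U)y}_p^p\le\varepsilon$ and $\norm{\alpha(I-U)}_p^p\le\varepsilon$.
\end{enumerate}
\end{lemma}

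\begin{proof}
Fix $N\ge2$. Let $\Omega$ be the set of words $v$ of length $0\le|v|\le N-1$ in the alphabet $\{1,\dots,N\}$. Define $S$ on $\RR^\Omega$ by
\[
S\ee_v=N^{-1/p}\sum_{s=1}^N\ee_{vs}\ \text{ if }|v|<N-1,\qquad S\ee_v=0\ \text{ if }|v|=N-1.
\]
We have $\norm{S}_p=1$, $\norm{S}_1=N^{1-1/p}$ and $S^N=0$. If $|v|+i\le N-1$, then $S^i\ee_v$ is a unit vector of $\ell_p$ supported on the words of length $|v|+i$. Put
\[
x=N^{-1/p}\sum_{i=0}^{N-1}S^i\ee_\emptyset,\qquad
\beta\ee_v=\Big(1-\frac{|v|}{N}\Big)S^{N-1-|v|}\ee_v .
\]
Then $\norm{x}_p=1$, $\norm{x}_1\le N^{1-1/p}$ and $\norm{\beta}_p=\norm{\beta\ee_\emptyset}_p=1$. Moreover,
\[
\beta S\ee_v=\Big(1-\frac{|v|+1}{N}\Big)S^{N-1-|v|}\ee_v
\]
for every $v$, both sides being zero if $|v|=N-1$. Hence $\norm{\beta(I-S)}_p=1/N$. We also have $(I-S)x=N^{-1/p}\ee_\emptyset$.

Now let $\Delta=\Omega\times\Omega$ and
\[
U=S\otimes I+I\otimes S-S\otimes S,\qquad y=x\otimes\ee_\emptyset,\qquad \alpha=I\otimes\beta .
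\]
Since $\alpha y=x\otimes\beta\ee_\emptyset$, (i) holds. Since $I-U=(I-S)\otimes(I-S)$,
\[
\norm{(I-U)y}_p^p\le2N^{-1},\qquad \norm{\alpha(I-U)}_p^p\le2N^{-p}.
\]
Finally, $\norm{U}_1\le3N^{1-1/p}$ and $\norm{y}_1\le N^{1-1/p}$. As $p<1$, (ii) and (iii) hold for $N$ large enough.
\end{proof}

To chain these blocks together without letting the norms grow, we need to divide a matrix with small entries by a given unit vector.

\begin{lemma}\label{lem:divide}
Let $g\in\RR^\Delta$ with $\norm{g}_p=1$, let $\mu=\min\{|g_k|\colon g_k\ne0\}$, and let $0<\varepsilon\le1$. Suppose that $Q$ is a square matrix indexed by $\Gamma$ with $\norm{Q}_p^p\le3$ and $\norm{Q}_1\le\varepsilon\mu$. Then there is $Q'\colon\RR^{\Gamma\times\Delta}\to\RR^\Gamma$ such that
\[
Q'(I\otimes g)=Q,\qquad\norm{Q'}_p^p\le4,\qquad\norm{Q'}_1\le\varepsilon .
\]
\end{lemma}

\begin{proof}
Fix $m\in\Gamma$ and let $f=Q\ee_m$. Go through the indices $k$ with $g_k\ne0$ in some order. For each of them, form a set $E_k$ by adding unused points of the support of $f$, one at a time, until $\norm{f\chi_{E_k}}_p^p\ge3|g_k|^p$ or no points remain. Since $\norm{f}_p^p\le3=3\sum_k|g_k|^p$, the sets $E_k$ partition the support of $f$. Every entry of $f$ has modulus at most $\mu\le|g_k|$, so $\norm{f\chi_{E_k}}_p^p\le4|g_k|^p$.

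Define $Q'(\ee_m\otimes\ee_k)=g_k^{-1}f\chi_{E_k}$ if $g_k\ne0$, and $Q'(\ee_m\otimes\ee_k)=0$ otherwise. Then $Q'(\ee_m\otimes g)=f$. Each of these columns has $\ell_p$-norm at most $4^{1/p}$ and $\ell_1$-norm at most $\norm{f}_1/\mu\le\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $n\in\NN$ and $0<\varepsilon\le1$. There are finite sets $\Gamma_0,\dots,\Gamma_n$, matrices
\[
a_j\colon\RR^{\Gamma_{j-1}}\to\RR^{\Gamma_j},\qquad b_j\colon\RR^{\Gamma_j}\to\RR^{\Gamma_{j-1}},\qquad 1\le j\le n,
\]
and a vector $y\in\RR^{\Gamma_n}$ such that, if $C_j=I-a_jb_j$,
\begin{enumerate}[(i)]
\item $\norm{a_j}_p^p\le4$, $\norm{b_j}_p=1$, $\norm{a_j}_1\le\varepsilon$ and $\norm{b_j}_1\le\varepsilon$ for $1\le j\le n$;
\item $\norm{C_jb_{j+1}}_p^p\le\varepsilon$ and $\norm{a_{j+1}C_j}_p^p\le4\varepsilon$ for $1\le j<n$;
\item $\norm{y}_p=1$ and $\norm{C_ny}_p^p\le\varepsilon$.
\end{enumerate}
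\end{lemma}

\begin{proof}
For $j=0,\dots,n$ in turn, let $(\Delta_j,U_j,\alpha_j,y_j)$ be given by Lemma~\ref{lem:block} for $\varepsilon$ and $\delta_j$. Here $\delta_0=\varepsilon$ and $\delta_j=\varepsilon\mu_{j-1}$ for $j\ge1$, where $\mu_{j-1}\le1$ is the least modulus of a nonzero entry of $\alpha_{j-1}y_{j-1}$. Put
\[
\Gamma_j=\Delta_n\times\Delta_{n-1}\times\dots\times\Delta_j ,
\]
so that $\Gamma_{j-1}=\Gamma_j\times\Delta_{j-1}$. Let $Q_j=I\otimes U_j$ be the matrix on $\Gamma_j$ that acts as $U_j$ on the last factor. In particular, $Q_n=U_n$.

For $1\le j\le n$, Lemma~\ref{lem:divide} gives $Q_j'\colon\RR^{\Gamma_{j-1}}\to\RR^{\Gamma_j}$ with
\[
Q_j'(I\otimes\alpha_{j-1}y_{j-1})=Q_j,\qquad\norm{Q_j'}_p^p\le4,\qquad\norm{Q_j'}_1\le\varepsilon.
\]
Set $a_j=Q_j'(I\otimes\alpha_{j-1})$, $b_j=I\otimes y_{j-1}$ and $y=y_n$. Then (i) holds, and $a_jb_j=Q_j$. Consequently $C_ny=(I-U_n)y_n$ and, for $1\le j<n$,
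\[
C_jb_{j+1}=I\otimes\big((I-U_j)y_j\big),\qquad
a_{j+1}C_j=Q_{j+1}'\big(I\otimes(\alpha_j(I-U_j))\big).
\]
Now (ii) and (iii) follow from Lemma~\ref{lem:block}.
\end{proof}

We come to the main result of this section. For $n=1$, the matrix $M$ in its proof is the familiar idempotent that index theory attaches to an operator and a parametrix (see, e.g., \cite{CM1990}). Lemma~\ref{lem:chain} allows us to overlap arbitrarily many of these idempotents.

\begin{proposition}\label{prop:idempotent}
There is a constant $K\ge1$, depending only on $p$, with the following property. For every $n\in\NN$ and $\eta>0$ there are a finite set $\Gamma$, a function $h\colon\Gamma\to\{0,\dots,n\}$ with level sets $\Gamma_j=h^{-1}(j)$, and an idempotent matrix $P$ indexed by $\Gamma$ such that
\begin{enumerate}[(a)]
\item $\sum_{l\in\Gamma}2^{|h(l)-h(m)|}|P_{l,m}|^p\le K^p$ for every $m\in\Gamma$;
\item $\norm{P-\Pi}_1\le\eta$, where $\Pi$ is the coordinate projection onto $\Gamma_0$;
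\item $\sum_{l\in\Gamma_n}|P_{l,m_0}|^p\ge1/2$ for some $m_0\in\Gamma_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:chain} with an $\varepsilon$ to be chosen at the end, and let $\Gamma$ be the disjoint union of the sets $\Gamma_j$. In this proof $\lesssim$ denotes an inequality up to a constant independent of $n$, $j$ and $\varepsilon$. We write $S\equiv T$ if $\norm{S-T}_p^p\lesssim\varepsilon$. Put
\[
C_0=0,\qquad D_j=I-b_{j+1}a_{j+1}\ \ (0\le j<n),\qquad D_n=I.
\]
Then $C_j$ and $D_j$ act on $\RR^{\Gamma_j}$. All the matrices $a_j$, $b_j$, $C_j$ and $D_j$ have $\ell_p$-norm at most $5^{1/p}$, so $\equiv$ is preserved under multiplication by any of them. For $0\le j<n$ we have
\begin{gather}
a_{j+1}D_j=C_{j+1}a_{j+1},\qquad D_jb_{j+1}=b_{j+1}C_{j+1},\label{eq:exact}\\
a_{j+1}C_j\equiv0,\qquad C_jb_{j+1}\equiv0.\label{eq:approx}
\end{gather}
It follows from \eqref{eq:approx} that
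\begin{equation}\label{eq:absorb}
C_jD_j\equiv C_j\equiv D_jC_j,\qquad 0\le j\le n.
\end{equation}

Let $M$ be the block tridiagonal matrix whose blocks $M_{ij}\colon\RR^{\Gamma_j}\to\RR^{\Gamma_i}$ are
\begin{align*}
M_{jj}&=D_j^2-C_j^2,\\
M_{j+1,j}&=C_{j+1}a_{j+1},\\
M_{j,j+1}&=b_{j+1}C_{j+1}(I+C_{j+1}).
\end{align*}
Clearly $\norm{M}_p^p\lesssim1$. We claim that $M^2\equiv M$. Each block column of $M^2-M$ has at most five nonzero blocks, so it suffices to check this block by block.

We begin with the diagonal. By \eqref{eq:exact} and the definitions of $C_j$ and $D_j$,
\begin{align*}
M_{j,j+1}M_{j+1,j}&=b_{j+1}a_{j+1}D_j^2(I+D_j)=D_j^2-D_j^4,\\
M_{j,j-1}M_{j-1,j}&=C_j(I-C_j)C_j(I+C_j)=C_j^2-C_j^4.
\end{align*}
The first product is absent for $j=n$ and the second for $j=0$, and in those cases the corresponding right-hand side is zero. By \eqref{eq:absorb}, $M_{jj}^2\equiv D_j^4-2C_j^2+C_j^4$. Adding the three terms gives $(M^2)_{jj}\equiv D_j^2-C_j^2=M_{jj}$.

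Next fix $0\le j<n$ and abbreviate $a=a_{j+1}$, $b=b_{j+1}$ and $C=C_{j+1}$. By \eqref{eq:exact}, \eqref{eq:approx} and \eqref{eq:absorb},
\begin{align*}
(M^2)_{j+1,j}&=Ca(D_j^2-C_j^2)+(D_{j+1}^2-C^2)Ca\\
&\equiv C^3a+(C-C^3)a=M_{j+1,j},\\
(M^2)_{j,j+1}&=(D_j^2-C_j^2)bC(I+C)+bC(I+C)(D_{j+1}^2-C^2)\\
&\equiv bC^3(I+C)+b(C-C^3)(I+C)=M_{j,j+1}.
\end{align*}
Finally, $(M^2)_{j+2,j}$ contains the factor $a_{j+2}C_{j+1}$, and $(M^2)_{j,j+2}$ contains the factor $C_{j+1}b_{j+2}$. By \eqref{eq:approx}, both blocks are $\equiv0$. This proves the claim.

By Lemma~\ref{lem:chain}(i), $\norm{D_j-I}_1\le\varepsilon$ for $j\ge0$ and $\norm{C_j-I}_1\le\varepsilon$ for $j\ge1$. Also, every off-diagonal block of $M$ contains a factor $a_j$ or $b_j$. Therefore $\norm{M-\Pi}_1\lesssim\varepsilon$. Since $M_{nn}=I-C_n^2$, Lemma~\ref{lem:chain}(iii) gives $\norm{M_{nn}y-y}_p^p\lesssim\varepsilon$.

If $\varepsilon$ is small, Lemma~\ref{lem:correct} provides an idempotent $P\equiv M$. The sum in (a) is at most $2\norm{M}_p^p+2^n\norm{P-M}_p^p$. Moreover,
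\[
\norm{P-\Pi}_1\le\norm{P-M}_p+\norm{M-\Pi}_1,
\]
and the block of $P$ on $\Gamma_n\times\Gamma_n$ maps the unit vector $y$ to a vector $y'$ with $\norm{y'-y}_p^p\lesssim\varepsilon$. Choosing $\varepsilon$ small enough in terms of $n$ and $\eta$, we obtain (a) with $K$ independent of $n$ and $\eta$, we obtain (b), and we get $\norm{y'}_p^p\ge1/2$. The norm of a matrix on $\ell_p$ is attained at a column, so (c) holds as well.
\end{proof}

\section{Complemented subspaces of $\ell_p$-sums, $0<p<1$}\label{sect:main}
\noindent The next lemma is where we use the ideas of \cite{AAW2021}. Its three estimates correspond to the square function estimate \cite[Lemma 3.4]{AAW2021}, the interpolation inequality behind \cite[Lemma 3.2]{AAW2021}, and the expansion in \cite[Lemma 3.3]{AAW2021}. The proof ends with a bootstrap. For our purposes it is important that the diagonal of the operator may be spread over many copies of the space, each carrying only a small part of it.

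\begin{lemma}\label{lem:bootstrap}
Let $\XX_d$ be a $p$-Banach space with a normalized $1$-unconditional basis $(\xx_i)_{i=1}^d$. Let $\Lambda$ be a finite set and $\Theta=(\Theta_l)_{l\in\Lambda}\colon\XX_d\to\ell_p(\Lambda,\XX_d)$ be a linear map. Suppose that, for some $c>0$,
\[
\sum_{l\in\Lambda}|\xx_i^*(\Theta_l\xx_i)|^p\ge c^p,\qquad i=1,\dots,d.
\]
Then $\gamma_p(\Theta)\ge c\,\lambda_p\,\kappa(\XX_d)^{p/2}$.
\end{lemma}

\begin{proof}
Let $\kappa=\kappa(\XX_d)$, and write $\Theta=VU$ with $U\colon\XX_d\to\ell_p$ of norm one. Put $U\xx_i=(u_{k,i})_{k=1}^\infty$ and $V\ee_k=(v_{k,l})_{l\in\Lambda}$, so that $\sum_l\norm{v_{k,l}}^p\le\norm{V}^p$ for every $k$. Fix $f=\sum_it_i\,\xx_i$ and set
\[
\sigma_k=\Big(\sum_{i=1}^d|t_iu_{k,i}|^2\Big)^{1/2}.
\]
By \eqref{eq:khintchine} and unconditionality,
\begin{equation}\label{eq:square}
\lambda_p^p\sum_{k=1}^\infty\sigma_k^p\le\Ave_{\varepsilon_i=\pm1}\Big\lVert U\Big(\sum_i\varepsilon_it_i\,\xx_i\Big)\Big\rVert_p^p\le\norm{f}^p .
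\end{equation}
Define $r$ by $1/r=1/p-1/2$, so that $p/r=1-p/2$. If $v\in\XX_d$ has coefficient sequence $s$, then
\begin{equation}\label{eq:interp}
\norm{s}_r\le\norm{s}_p^{p/r}\,\norm{s}_\infty^{1-p/r}\le\kappa^{1-p/2}\norm{v}.
\end{equation}
We have $\xx_i^*(\Theta_l\xx_i)=\sum_ku_{k,i}\,\xx_i^*(v_{k,l})$. Applying H\"older's inequality in the index $i$, and then \eqref{eq:interp} and \eqref{eq:square}, we obtain
\begin{align*}
c^p\sum_i|t_i|^p
&\le\sum_k\sum_l\sum_i|t_iu_{k,i}|^p\,|\xx_i^*(v_{k,l})|^p\\
&\le\sum_k\sigma_k^p\sum_l\Big(\sum_i|\xx_i^*(v_{k,l})|^r\Big)^{p/r}\\
&\le\lambda_p^{-p}\,\kappa^{p(1-p/2)}\,\norm{V}^p\,\norm{f}^p.
\end{align*}
Since $f$ is arbitrary, $c\,\lambda_p\,\kappa\le\kappa^{1-p/2}\norm{V}$. As $0<\kappa<\infty$, the lemma follows.
\end{proof}

\begin{corollary}\label{cor:unique}
Let $\YY$ be a $p$-Banach space. Suppose that for every $\eta>0$ there is $T\colon\YY\to\YY$ with $\gamma_p(T)<\infty$ and $\norm{\Id-T}_w\le\eta$. Then every infinite-dimensional complemented subspace of $\YY$ with an unconditional basis is isomorphic to $\ell_p$.
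\end{corollary}

\begin{proof}
By \eqref{eq:ideal}, the hypothesis passes to every space $\XX\trianglelefteq\YY$. So it suffices to consider a $p$-Banach space $\XX$ that satisfies it and has a normalized $1$-unconditional basis $(\xx_i)_{i=1}^\infty$. Choose $T\colon\XX\to\XX$ for $\eta=1/2$. Then $|\xx_i^*(T\xx_i)|\ge1/2$ for all $i$. Apply Lemma~\ref{lem:bootstrap}, with $\Lambda$ a singleton, to the compression of $T$ to $\XX_d$. This gives $\kappa(\XX_d)^{p/2}\le2\gamma_p(T)/\lambda_p$ for every $d$.
\end{proof}

From now on, $\XX$ is a $p$-Banach space with a normalized $1$-unconditional basis $(\xx_i)_{i=1}^\infty$, and $K$ is the constant of Proposition~\ref{prop:idempotent}. We put $c_p=4^{-1/p}\lambda_p/K$. We now let the idempotents of Section~\ref{sect:matrices} act on vector-valued functions, with a quasi-norm that changes slowly from that of $\ell_p^d$ at the bottom level to that of $\XX_d$ at the top level.

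\begin{lemma}\label{lem:finite}
For every $d\in\NN$ and $\eta>0$ there are a finite-dimensional $p$-Banach space $\YY$ and a number $\theta>0$ such that:
\begin{enumerate}[(i)]
\item $\YY$ is the range of a projection of norm at most $K$ on a finite $\ell_p$-sum of spaces taken from $\{\XX_j\colon j\le d\}$;
\item some $T\colon\YY\to\YY$ satisfies $\gamma_p(T)\le K$ and $\norm{\Id-T}_w\le\eta$;
\item every $T\colon\YY\to\YY$ with $\norm{\Id-T}_w\le\theta$ satisfies $\gamma_p(T)\ge c_p\,\kappa(\XX_d)^{p/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le j\le d$, consider on the vector space $\XX_d$ the $p$-norm given by
\[
\Big\lVert\sum_{i=1}^dt_i\,\xx_i\Big\rVert_{(j)}^p=\Big\lVert\sum_{i\le j}t_i\,\xx_i\Big\rVert^p+\sum_{i>j}|t_i|^p.
\]
The resulting space is isometric to $\XX_j\oplus_p\ell_p^{d-j}$. It is $\ell_p^d$ for $j=0$ and $\XX_d$ for $j=d$. The $p$-triangle inequality and $1$-unconditionality give $\norm{f}_{(j+1)}^p\le\norm{f}_{(j)}^p\le2\norm{f}_{(j+1)}^p$. Hence
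\begin{equation}\label{eq:slow}
\norm{f}_{(j)}^p\le2^{|j-k|}\norm{f}_{(k)}^p,\qquad 0\le j,k\le d.
\end{equation}

Take $\Gamma$, $h$, $P$, $\Pi$ and $m_0$ from Proposition~\ref{prop:idempotent}, applied with $n=d$ and with $\eta\,2^{-d/p}/K$ in place of $\eta$. Let $\EE$ be the space of families $z=(z_m)_{m\in\Gamma}$ in $\XX_d$, with
\[
\norm{z}^p=\sum_{m\in\Gamma}\norm{z_m}_{(h(m))}^p .
\]
Since $\XX_1$ is isometric to $\FF$, the space $\EE$ is an $\ell_p$-sum of spaces $\XX_j$ with $j\le d$. A matrix $G$ indexed by $\Gamma$ acts on $\EE$ by $(\widetilde Gz)_l=\sum_mG_{l,m}z_m$. By \eqref{eq:slow} and Proposition~\ref{prop:idempotent}(a),
\[
\norm{\widetilde Pz}^p\le\sum_m\norm{z_m}_{(h(m))}^p\sum_l2^{|h(l)-h(m)|}|P_{l,m}|^p\le K^p\norm{z}^p .
\]
Thus $\YY=\widetilde P(\EE)$ satisfies (i).

To prove (ii), let $T$ be the restriction of $\widetilde P\,\widetilde\Pi$ to $\YY$. The map $\widetilde\Pi$ is a contraction onto a subspace isometric to a finite-dimensional $\ell_p$-space, so $\gamma_p(T)\le K$. Put $G=P-\Pi$. For $z\in\YY$ we have $z-Tz=\widetilde P\,\widetilde Gz$. If $g^*\in\YY^*$ has norm at most one, then $g^*\circ\widetilde P$ is a functional on $\EE$ of norm at most $K$. Therefore, by \eqref{eq:slow},
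\begin{align*}
|g^*(z-Tz)|&\le K\sum_{l,m}|G_{l,m}|\,\norm{z_m}_{(h(l))}\\
&\le K\,2^{d/p}\,\norm{G}_1\sum_m\norm{z_m}_{(h(m))}\le\eta\norm{z}.
\end{align*}

To prove (iii), let $J\colon\XX_d\to\YY$ send $f$ to the image under $\widetilde P$ of the family that equals $f$ at $m_0$ and vanishes elsewhere. Let $R\colon\YY\to\ell_p(\Gamma_d,\XX_d)$ be the restriction to the top level. Since $h(m_0)=d$, we have $\norm{J}\le K$. Also $\norm{R}\le1$, and
\[
RJf=(P_{l,m_0}\,f)_{l\in\Gamma_d},\qquad f\in\XX_d.
\]
Define $\theta$ by $|\Gamma_d|(K\theta)^p=1/4$. Suppose that $\norm{\Id-T}_w\le\theta$, and let $\Theta=RTJ$. For $l\in\Gamma_d$ and $i\le d$, the functional $z\mapsto\xx_i^*(z_l)$ has norm at most one on $\YY$, so
\[
|\xx_i^*(\Theta_l\xx_i)-P_{l,m_0}|\le K\theta.
\]
By Proposition~\ref{prop:idempotent}(c),
\[
\sum_{l\in\Gamma_d}|\xx_i^*(\Theta_l\xx_i)|^p\ge\frac12-|\Gamma_d|(K\theta)^p=\frac14,\qquad i=1,\dots,d.
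\]
Lemma~\ref{lem:bootstrap} now gives $K\gamma_p(T)\ge\gamma_p(\Theta)\ge4^{-1/p}\lambda_p\,\kappa(\XX_d)^{p/2}$.
\end{proof}

Both theorems in the Introduction will follow from the next one.

\begin{theorem}\label{thm:main}
Let $0<p<1$. Suppose that $\XX$ is a $p$-Banach space with a normalized $1$-unconditional basis that is not equivalent to the unit vector system of $\ell_p$, and put
\[
\BB=\Big(\bigoplus_{d=1}^\infty\XX_d\Big)_{\ell_p}.
\]
There are finite-dimensional spaces $(\YY_n)_{n=1}^\infty$ such that the spaces
\[
\YY_A=\Big(\bigoplus_{n\in A}\YY_n\Big)_{\ell_p},\qquad A\subseteq\NN\text{ infinite},
\]
have the following properties.
\begin{enumerate}[(i)]
\item $\YY_A\trianglelefteq\BB$.
\item Every infinite-dimensional complemented subspace of $\YY_A$ with an unconditional basis is isomorphic to $\ell_p$.
\item $\YY_A$ does not have an unconditional basis.
\item If $\YY_A\trianglelefteq\ell_p(\YY_B)$, then $A\setminus B$ is finite.
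\end{enumerate}
\end{theorem}

\begin{proof}
We construct the spaces $\YY_n$, together with operators $T_n\colon\YY_n\to\YY_n$ and numbers $\theta_n>0$, recursively. Suppose that they have been chosen for all $m<n$. Put
\begin{align*}
M_n&=\max\big(\{K\}\cup\{\gamma_p(\Id_{\YY_m})\colon m<n\}\big),\\
\eta_n&=\min\big(\{1/n\}\cup\{\theta_m/m\colon m<n\}\big).
\end{align*}
Since $\sup_d\kappa(\XX_d)=\infty$, there is $d_n$ with $c_p\,\kappa(\XX_{d_n})^{p/2}>nM_n$. Lemma~\ref{lem:finite}, applied to $d_n$ and $\eta_n$, gives $\YY_n$, $\theta_n$ and $T_n$ such that $\gamma_p(T_n)\le K$, $\norm{\Id-T_n}_w\le\eta_n$, and
\begin{equation}\label{eq:lower}
\gamma_p(T)>nM_n\quad\text{for all }T\colon\YY_n\to\YY_n\text{ with }\norm{\Id-T}_w\le\theta_n.
\end{equation}

By Lemma~\ref{lem:finite}(i), $\YY_A$ is complemented in a space $(\bigoplus_k\XX_{j_k})_{\ell_p}$ for some sequence $(j_k)$ in $\NN$. Choose distinct integers $j_k'\ge j_k$. Each $\XX_{j_k}$ is the range of a contractive projection on $\XX_{j_k'}$, and (i) follows.

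Let $\WW$ be any countable $\ell_p$-sum of copies of the spaces $\YY_m$, and let $n\in\NN$. Let $T^{(n)}$ be the diagonal operator on $\WW$ that acts as the identity on the copies of $\YY_m$ with $m<n$, and as $T_m$ on those with $m\ge n$. By \eqref{eq:sums}, $\gamma_p(T^{(n)})\le M_n$ and
\begin{equation}\label{eq:upper}
\norm{\Id-T^{(n)}}_w\le\sup\{\eta_m\colon m\ge n,\ \YY_m\text{ occurs in }\WW\}\le1/n .
\end{equation}
Taking $\WW=\YY_A$ and applying Corollary~\ref{cor:unique} gives (ii).

By \eqref{eq:lower}, $\gamma_p(\Id_{\YY_n})>n$. For $n\in A$, the space $\YY_n$ is the range of a contractive projection on $\YY_A$. Hence $\YY_A$ is infinite-dimensional and is not isomorphic to $\ell_p$. Together with (ii), this proves (iii).

Finally, let $\WW=\ell_p(\YY_B)$ and assume that $\YY_A\trianglelefteq\WW$. There is $L<\infty$ such that for every $n\in A$ we can write $\Id_{\YY_n}=R_nJ_n$, where $J_n\colon\YY_n\to\WW$, $R_n\colon\WW\to\YY_n$ and $\norm{R_n}\norm{J_n}\le L$. Suppose that some $n\in A\setminus B$ satisfies $n\ge L$. Since $\YY_n$ is not one of the summands of $\WW$, \eqref{eq:upper} and the choice of the numbers $\eta_m$ give $\norm{\Id-T^{(n)}}_w\le\theta_n/n$. By \eqref{eq:ideal}, the operator $T=R_nT^{(n)}J_n$ satisfies
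\[
\norm{\Id-T}_w\le L\theta_n/n\le\theta_n,\qquad\gamma_p(T)\le LM_n\le nM_n .
\]
This contradicts \eqref{eq:lower}, so (iv) holds.
\end{proof}

Fix a family $\mathcal C$ of continuum many infinite subsets of $\NN$, any two of which have finite intersection.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
We may assume that the basis of $\XX$ is normalized and $1$-unconditional. If $\XX\not\simeq\ell_p$, Theorem~\ref{thm:main} applies, and $\BB\trianglelefteq\ell_p(\XX)\simeq\XX$. The spaces $\YY_A$, $A\in\mathcal C$, have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hp}]
By \cite{Woj1984}, $H_p$ is isomorphic to the dyadic Hardy space. The hyperplane $\XX$ of the latter space spanned by the Haar functions of mean zero has a normalized $1$-unconditional basis $(\xx_I)$, indexed by the dyadic intervals $I\subseteq[0,1)$, for the equivalent $p$-norm
\[
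\Big\lVert\sum_It_I\,\xx_I\Big\rVert=\Big\lVert\Big(\sum_I|t_I|^2\,|I|^{-2/p}\chi_I\Big)^{1/2}\Big\rVert_{L_p}.
\]
The vector $\sum_{|I|>2^{-n}}|I|^{1/p}\xx_I$ has norm $n^{1/2}$, while its coefficients have $\ell_p$-norm $n^{1/p}$. So the basis is not equivalent to the unit vector system of $\ell_p$.

For each $k\in\NN$, the vectors $\xx_I$ with $I\subseteq[2^{-k},2^{-k+1})$ span an isometric copy of $\XX$. These intervals are disjoint, so the copies span a complemented subspace isometric to $\ell_p(\XX)$. Hence $\BB\trianglelefteq\ell_p(\XX)\trianglelefteq H_p$, and we take again the spaces $\YY_A$, $A\in\mathcal C$.
\end{proof}

All of these subspaces already lie, complemented, in the second space of the list \eqref{eq:three}. Here are some other classical spaces covered by Theorem~\ref{thm:main}. The argument for part (ii) below is the standard use of almost disjoint families to count ideals (cf.\ \cite{JS2021}).

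\begin{corollary}\label{cor:examples}
Let $0<p<1$ and $p<q<\infty$. Let $\VV$ be any of the spaces
\[
H_p(\Disc^N)\ (N\in\NN),\qquad\Big(\bigoplus_{n=1}^\infty\ell_q^n\Big)_{\ell_p},\qquad\ell_p(\ell_q),\qquad\ell_p(c_0).
\]
\begin{enumerate}[(i)]
\item The conclusion of Theorem~\ref{thm:Hp} holds for $\VV$.
\item The algebra of bounded operators on $\VV$ has exactly $2^{\mathfrak c}$ closed two-sided ideals, where $\mathfrak c$ is the cardinality of the continuum.
\end{enumerate}
\end{corollary}

\begin{proof}
By subharmonicity, $f\mapsto f(\cdot,0,\dots,0)$ is a contractive projection from $H_p(\Disc^N)$ onto a copy of $H_p$. In the other cases, apply Theorem~\ref{thm:main} to $\XX=\ell_q$ or $\XX=c_0$. In all cases $\BB\trianglelefteq\VV$ for the appropriate space $\BB$, which gives (i).

For $A\in\mathcal C$, let $P_A$ be a projection of $\VV$ onto a copy of $\YY_A$. For a nonempty $\mathcal A\subseteq\mathcal C$, let $\mathcal I_{\mathcal A}$ be the closure of the ideal of operators that factor through some finite sum $\YY_{A_1}\oplus\dots\oplus\YY_{A_k}$ with $A_i\in\mathcal A$. It contains $P_A$ for every $A\in\mathcal A$.

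Conversely, suppose that $A\in\mathcal C$ and $P_A\in\mathcal I_{\mathcal A}$. If an operator $T$ that factors through such a sum is close enough to $P_A$, a Neumann series shows that $P_AT$ is invertible on the range of $P_A$. Hence
\[
\YY_A\trianglelefteq\YY_{A_1}\oplus\dots\oplus\YY_{A_k}\trianglelefteq\ell_p(\YY_B),\qquad B=A_1\cup\dots\cup A_k.
\]
By Theorem~\ref{thm:main}(iv), $A\setminus B$ is finite, which forces $A=A_i$ for some $i$. So the ideals $\mathcal I_{\mathcal A}$ are distinct. There cannot be more than $2^{\mathfrak c}$ ideals, because a separable space has only $\mathfrak c$ operators.
\end{proof}

The proof of Lemma~\ref{lem:finite} uses the $p$-triangle inequality in $\XX$, so it says nothing about the following case.

\begin{question}
Let $0<q<p<1$. Does every complemented subspace of $\ell_p(\ell_q)$ have an unconditional basis?
\end{question}

\section{Appendix. Schauder bases of the spaces $\YY_A$}
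\noindent The spaces of Theorem~\ref{thm:main} come close to having an unconditional basis. To see this we use the theorem of Stiles \cite{Stiles1972} that every infinite-dimensional complemented subspace of $\ell_p$, $0<p<1$, is isomorphic to $\ell_p$. The device of completing the pieces of a decomposition to $\ell_p^N$-spaces comes from Johnson, Rosenthal and Zippin \cite{JRZ1971}.

\begin{proposition}\label{prop:basis}
Each space $\YY_A$ constructed in the proof of Theorem~\ref{thm:main} has a $1$-unconditional finite-dimensional decomposition, is isomorphic to $\YY_A\oplus\ell_p$, and has a Schauder basis.
\end{proposition}

\begin{proof}
We use the notation of the proof of Lemma~\ref{lem:finite}. Write the elements of $\EE$ as $z=\sum_{i=1}^d\xi_i\otimes\xx_i$ with $\xi_i\in\FF^\Gamma$. Then $\widetilde Pz=\sum_iP\xi_i\otimes\xx_i$, so $\YY$ is the direct sum of the nonzero subspaces $P(\FF^\Gamma)\otimes\xx_i$. The basis $(\xx_i)_{i=1}^d$ is normalized and $1$-unconditional for each of the $p$-norms $\norm{\cdot}_{(j)}$. Hence this decomposition is $1$-unconditional, and each summand is isometric to the range of $P$ in $\ell_p(\Gamma)$.

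Putting these decompositions together for $n\in A$, we get a $1$-unconditional finite-dimensional decomposition $(\VV_k)_{k=1}^\infty$ of $\YY_A$. Each $\VV_k$ is isometric to the range of a projection $P_k$ of norm at most $K$ on some $\ell_p^{N_k}$.

Select one summand from each $\YY_n$, $n\in A$. The selected summands span a complemented subspace of $\YY_A$, which is their $\ell_p$-sum. This sum is isometric to an infinite-dimensional complemented subspace of $\ell_p$, so it is isomorphic to $\ell_p$. It follows that $\YY_A\simeq\YY_A\oplus\ell_p$.

The space $\WW=(\bigoplus_k\ker P_k)_{\ell_p}$ is also complemented in $\ell_p$, so it is finite-dimensional or isomorphic to $\ell_p$. In either case $\YY_A\simeq\YY_A\oplus\WW$. The spaces $\VV_k\oplus\ker P_k$ form a finite-dimensional decomposition of $\YY_A\oplus\WW$, and they are uniformly isomorphic to the spaces $\ell_p^{N_k}$. Listing the images of the unit vector bases one after another gives a Schauder basis.
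\end{proof}

As a consequence, we can describe exactly how the spaces $\YY_A$ are related to one another.

\begin{corollary}
Let $A$ and $B$ be infinite subsets of $\NN$. Then $\YY_A\trianglelefteq\YY_B$ if and only if $A\setminus B$ is finite, and $\YY_A\simeq\YY_B$ if and only if the symmetric difference of $A$ and $B$ is finite.
\end{corollary}

\begin{proof}
The conditions are necessary by Theorem~\ref{thm:main}(iv). By Proposition~\ref{prop:basis}, adding a finite-dimensional summand to one of these spaces does not change its isomorphic type. So if $A\setminus B$ is finite, then $\YY_A\simeq\YY_{A\cap B}\trianglelefteq\YY_B$. If $B\setminus A$ is finite too, then $\YY_B\simeq\YY_{A\cap B}\simeq\YY_A$.
\end{proof}

We do not know whether every complemented subspace of $H_p$, $0<p<1$, has a Schauder basis.

\end{document}
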